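# Nearly root-$n$ rates in Aldous's theorem: a Hungarian construction for random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Aldous's theorem, the contour of a critical Galton–Watson tree with $n$ edges, divided by $\sqrt n$, converges to a multiple of the Brownian excursion. The usual comparison with the Łukasiewicz walk leaves an error of order $n^{-1/4}$. We show that for every nondegenerate critical offspring law with an exponential moment, contour and excursion can be coupled with uniform error $n^{-1/2}$ times a power of $\log n$. No coupling achieves an order smaller than $n^{-1/2}\log n$. The upper bound carries over to the Gromov–Hausdorff–Prokhorov distance from the continuum random tree. The proof adapts a strategy of Portnoy for regression quantiles: an exact finite-sample law is approximated with multiplicative error, and conditional quantile transforms are applied along dyadic times.

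*MSC:* 60F17, 60J80, 05C05. *Keywords:* Galton–Watson tree, Brownian excursion, strong approximation, Hungarian construction.

## 1. Introduction

Let $T_n$ be a Galton–Watson tree conditioned to have $n$ edges, whose offspring law $\mu$ has mean 1 and variance $\sigma^2\in(0,\infty)$. A walk around $T_n$ from left to right visits vertices $v_0,\dots,v_{2n}$, starting and ending at the root. With $d$ the graph distance, the contour process is $C_n(t)=d(v_0,v_t)$, interpolated linearly. Aldous (1993) proved that
$$n^{-1/2}C_n(2n\,\cdot)\ \Rightarrow\ (2/\sigma)\,\mathbf e,$$
where $\mathbf e$ is the standard Brownian excursion. See Le Gall (2005) for background.

The contour is not in general a Markov process. It is usually studied through the Łukasiewicz path $L_n$, a conditioned random walk, by writing
$$C_n(2t)=(2/\sigma^2)L_n(t)+R_n(t).$$
Under an exponential moment, Marckert and Mokkadem (2003) showed that $\sup|R_n|\le n^{1/4+\varepsilon}$ with high probability. The exponent $1/4$ is inherent in this comparison. The height of a typical vertex differs from the rescaled walk by a sum of about $\sqrt n$ centered terms, and Addario-Berry, Donderwinkel, Goldschmidt and Mitchell (2025) identify a limit for the difference at scale $n^{1/4}$. So even a perfect coupling of $L_n$ with an excursion would give only the rate $n^{-1/4}$ in Aldous's theorem.

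For geometric $\mu$ the contour is itself a conditioned simple random walk, and the methods of Komlós, Major and Tusnády (1975, 1976) are available; see Dimitrov and Wu (2021) for bridges. For general $\mu$ we know of no uniform bound that improves on the exponent $1/4$.

The same exponent appears in the Bahadur representation of regression quantiles, and Portnoy (2012) proposed a way around it. He starts from the exact finite-sample density, approximates it with a multiplicative error of nearly root-$n$ order, and uses that approximation in a dyadic construction by conditional quantile transforms. We take this plan from his paper, though none of its theorems is used. The result is a coupling with
$$\sup_{0\le x\le1}\bigl|n^{-1/2}C_n(2nx)-(2/\sigma)\mathbf e(x)\bigr|\le n^{-1/2}(\log n)^{\kappa}$$
outside an event of superpolynomially small probability.

Trees present two new difficulties. First, the two sides of a branch are dependent, although they may be visited at distant times. We average over the numbers of subtrees attached along a branch, so that their fluctuations of order $n^{1/4}$ matter only through second moments. Second, the heights at dyadic times do not form a tractable state. We refine the distances between consecutive dyadic vertices instead. In the limit these evolve like the chord lengths of a three-dimensional Brownian bridge, a recursion that halves errors at each level.

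Section 2 describes some consequences, and Section 3 states the conditions and theorems. Section 4 collects the ingredients. Section 5 proves the local approximation, Section 6 turns it into a coupling for one step, and Section 7 gives the dyadic construction. The Appendix contains the lower bound.

## 2. Implications for random trees

Put $B_n(t)=(2/\sigma)\sqrt n\,\mathbf e(t/2n)$ and $\delta_n=\sup|C_n-B_n|$. The tree coded by $B_n$ has the pseudo-distance
$$d_B(s,t)=B_n(s)+B_n(t)-2\min_{[s,t]}B_n .$$

**Remark 1.** At time $t$, let $w(t)$ be the endpoint farther from the root of the edge being crossed. For uniform $t$, the vertex $w(t)$ is uniform among the nonroot vertices, and
$$|d(w(s),w(t))-d_B(s,t)|\le4\delta_n+2 .$$
This gives a correspondence between the two trees and a coupling of their measures that is carried by it. By the characterization in Miermont (2009), Theorem 2 below bounds the Gromov–Hausdorff–Prokhorov distance between the rescaled tree and the continuum random tree by $Cn^{-1/2}(\log n)^\kappa$. The power of $n$ is optimal, since the limit is connected while the rescaled vertices are separated by a multiple of $n^{-1/2}$.

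**Remark 2.** Suppose $\Phi$ is Lipschitz for the uniform norm and $\Phi(\mathbf e)$ has a bounded density. Then the Kolmogorov distance between $\Phi\bigl(\sigma C_n(2n\,\cdot)/(2\sqrt n)\bigr)$ and $\Phi(\mathbf e)$ is $O(n^{-1/2}(\log n)^\kappa)$. Examples are the height and the area under the contour. Generating functions give finer information on particular statistics, as in Flajolet and Odlyzko (1982). The coupling needs no formula for the statistic.

**Remark 3.** The conditions cover uniform labelled rooted trees (Poisson offspring, with children ordered at random), Motzkin trees, and $k$-ary and full $k$-ary trees. Periodic offspring laws are allowed.

## 3. Conditions, main theorems and remarks

**Condition C.** The law $\mu$ has mean 1 and variance $\sigma^2>0$.

**Condition E.** For some $\eta>0$, $\sum_k\mu(k)e^{\eta k}<\infty$.

Let $\Delta$ be the greatest common divisor of the support of $\mu$. Throughout, $n$ is a large multiple of $\Delta$, and
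$$\alpha=\sigma^2/2,\qquad \Lambda=(\log n)^2 .$$
Constants $c,C$ depend only on $\mu$. An event is *negligible* if its probability is at most $Ce^{-c\Lambda}$. A union of polynomially many such events is again negligible. We write $O^*(a)$ for a quantity bounded in absolute value by $Ca$ times an absolute power of $\log n$.

Three integer thresholds $K,b,m_0$ are fixed in that order, each a sufficiently large power of $\log n$ rounded up. The exponents in the $O^*$ bounds may depend on the choices of $K$ and $b$, but never on that of $m_0$. In particular, every term $O^*(m^{-1/4})$ below is small when $m\ge m_0$.

The times of level $\ell$ are $\lfloor im\rfloor$, $0\le i\le2^\ell$, where $m=2n/2^\ell$. Starting from $\{0,2n\}$, insert these times one by one, level by level, and call the inserted times and their vertices *marked*. A *step of scale $m$* inserts the time $t$ of level $\ell+1$ that lies between consecutive times $s<u$ of level $\ell$. The *skeleton* $\mathcal S$ before this step records the heights of the marked vertices and the distances between consecutive ones. Put
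$$r=d(v_s,v_u),\qquad \rho'=d(v_s,v_t),\qquad \rho''=d(v_t,v_u).$$
The vertex $v_t$ lies at some distance $G$ from the geodesic joining $v_s$ to $v_u$, and projects onto it at distance $J$ from $v_s$. Thus $\rho'=J+G$ and $\rho''=r-J+G$. Define
$$f(j,g)=\bigl(1+\alpha(j+g)\bigr)\bigl(1+\alpha(r-j+g)\bigr)\exp\Bigl\{-\frac{\alpha}{m}\bigl[(j+g)^2+(r-j+g)^2\bigr]\Bigr\}.$$
Let $g^*$ be the least even integer exceeding $C_0\Lambda\sqrt m$, where $C_0$ is the constant of Lemma 2.

The first theorem is the local approximation.

**Theorem 1.** *Assume Conditions C and E, and consider a step of scale $m\ge m_0$. The event $\{G\ge g^*\}$ is negligible. There is a $\sigma$-field $\mathcal E\supset\sigma(\mathcal S)$ such that, outside a negligible event in $\mathcal E$, we have $r\le C\Lambda\sqrt m$ and*
$$P\{J=j,\ G=g\mid\mathcal E\}=\Gamma f(j,g)\Bigl\{\theta_j+O^*\Bigl(\frac1{1+g}\Bigr)\Bigr\}\tag{3.1}$$
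*for all $0\le j\le r$ and $0\le g<g^*$ with $j+g\equiv t-s\pmod 2$. Here $\Gamma>0$ and $\theta_j\ge0$ are $\mathcal E$-measurable, and*
$$\sum_{j=0}^r|\theta_j-1|=O^*(1),\qquad \sum_{j=0}^r\theta_j\ge c .\tag{3.2}$$

The second is the strong approximation.

**Theorem 2.** *There is an absolute constant $\kappa$ with the following property. Under Conditions C and E, for all large multiples $n$ of $\Delta$, the tree $T_n$ and a standard Brownian excursion $\mathbf e$ can be constructed on one probability space so that*
$$P\Bigl\{\sup_{0\le x\le1}\Bigl|C_n(2nx)-\frac2\sigma\sqrt n\,\mathbf e(x)\Bigr|>(\log n)^\kappa\Bigr\}\le e^{-c(\log n)^2}.$$

We add four comments.

(1) Every coupling has an error of at least $c\log n$ with probability tending to one (see the Appendix). Thus only the value of $\kappa$ is open to improvement. The value given by the proof is large, and we have not tracked it.

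(2) Typically $G$ is of order $\sqrt m$, so the error in (3.1) is of nearly root-$m$ order. The factors $\theta_j$ account for the few places where the skeleton already branches.

(3) Drawing each $T_n$ conditionally on the same $\mathbf e$ and applying the Borel–Cantelli lemma gives the bound almost surely for all large $n$.

(4) The height process, indexed by vertices in depth-first order, differs from the contour by a random time change of order $\sqrt n$. Theorem 2 concerns the contour and does not formally imply the same bound for that process.

## 4. Ingredients of the proof

**Ingredient 1: forest sizes.** Let $q(N,k)$ be the probability that $N$ independent unconditioned trees have $k$ vertices in all. For $k\ge1$, the formula of Dwass (1969) states that
$$q(N,k)=\frac Nk\,P\{\xi_1+\dots+\xi_k=k-N\},$$
where the $\xi_i$ are independent with law $\mu$. This vanishes unless $N\equiv k\pmod\Delta$. In that case Richter's (1957) local limit theorem gives, uniformly for $0\le N\le k^{2/3}$,
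$$q(N,k)=\frac{\Delta N}{\sqrt{2\pi\sigma^2k^3}}\,e^{-N^2/(2\sigma^2k)}\bigl\{1+O(k^{-1/2}+N^3k^{-2})\bigr\}.\tag{4.1}$$
In particular $q(1,n+1)\ge cn^{-3/2}$, and an unconditioned tree satisfies $P\{|T|\ge M\}\asymp M^{-1/2}$.

**Lemma 1.** *Let $m\ge m_0$, $m/3\le M\le2m$, $k=M/2+O^*(\sqrt m)$ and $0\le\bar N=O^*(\sqrt m)$. Suppose $N=\bar N+\zeta$ is a nonnegative integer, $N\equiv k\pmod\Delta$, and $\zeta=O^*\bigl((1+\bar N)^{1/2}\bigr)$. Then*
$$q(N,k)=c_0M^{-3/2}(1+\bar N)\,e^{-\bar N^2/(2\alpha M)}\Bigl\{1+\beta\zeta+O^*\Bigl(\frac1{1+\bar N}\Bigr)\Bigr\},$$
*where $c_0>0$ depends only on $\mu$, and*
$$\beta=\frac1{1+\bar N}-\frac{\bar N}{\alpha M}=O^*\Bigl(\frac1{1+\bar N}\Bigr).$$

*Proof.* By (4.1), $q(N,k)=c_0M^{-3/2}Ne^{-N^2/(2\alpha M)}\{1+O^*(m^{-1/2})\}$. We have $N=(1+\bar N)\{1+(\zeta-1)/(1+\bar N)\}$. Since $\bar N\zeta/M=O^*(m^{-1/4})$,
$$e^{-N^2/(2\alpha M)}=e^{-\bar N^2/(2\alpha M)}\{1-\bar N\zeta/(\alpha M)+O^*(m^{-1/2})\}.$$
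Multiply, and use $m^{-1/2}=O^*(1/(1+\bar N))$. ∎

**Ingredient 2: the exact law of the skeleton.** Let $0=t_0<\dots<t_p=2n$ be the marked times. Let $\gamma_i$ be the geodesic from $v_{t_{i-1}}$ to $v_{t_i}$, and let $r_i$ be its length. In order, these geodesics trace the contour of the plane subtree spanned by the marked vertices. This subtree together with the $\gamma_i$ carries the same information as $\mathcal S$, and we identify the two.

Between $t_{i-1}$ and $t_i$ the walk around $T_n$ follows $\gamma_i$. At each of its $r_i+1$ vertices it may stop to tour subtrees rooted at children outside the skeleton. Call each of these positions a *slot*, and call the number of subtrees toured there its *count*. The slots of $\gamma_i$ hold a forest with some number $N_i$ of trees and with
$$k_i=(t_i-t_{i-1}-r_i)/2$$
vertices. The skeleton, the counts and the forests determine $T_n$, and the forests are constrained only by $N_i$ and $k_i$. Summing over them, a given skeleton with given counts has probability
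$$\frac1{q(1,n+1)}\prod_{w\in\mathcal S}\mu(c_w+y_w)\prod_{i=1}^pq(N_i,k_i).\tag{4.2}$$
Here $c_w$ is the number of children of $w$ in the skeleton, and $y_w$ is the total count of the slots at $w$.

Call a skeleton vertex *regular* if it is unmarked and $c_w=1$. It then has exactly two slots, belonging to different geodesics, and its factor in (4.2) is
$$\pi(y,y^*)=\mu(1+y+y^*).$$
This is a symmetric probability law with exponential moments. Each coordinate has mean $\alpha$. Each is also uniform modulo $\Delta$, because its mass function $\sum_{k>y}\mu(k)$ is constant on every block $\{a\Delta,\dots,a\Delta+\Delta-1\}$.

Now consider a step. Let $\gamma$ be the geodesic from $v_s$ to $v_u$, with counts $Y_0,\dots,Y_r$ and forest parameters $N,k$. Given $\mathcal S$ and all counts, the forest of $\gamma$ consists of $N$ independent trees conditioned to have $k$ vertices. Fix $(j,g)$ with $j+g\equiv t-s\pmod2$, and put
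$$\rho'=j+g,\quad \rho''=r-j+g,\quad k'=\frac{t-s-\rho'}2,\quad k''=\frac{u-t-\rho''}2 .$$

For $g\ge1$, the event $\{J=j,G=g\}$ puts $v_t$ in one of the $Y_j$ trees of slot $j$. The first $g-1$ vertices of the new branch each carry the weight $\pi$. The vertex $v_t$ carries the weight $\mu(y+y^*)$, of total mass 2, where $y$ and $y^*$ count its children visited before and after time $t$. Therefore
$$P\{J=j,G=g\mid\mathcal S,\text{counts}\}=\frac{2}{q(N,k)}\,E\sum_{z=0}^{Y_j-1}q(N',k')\,q(N'',k''),\tag{4.3}$$
where
$$N'=\sum_{l<j}Y_l+z+A',\qquad N''=\sum_{l>j}Y_l+(Y_j-1-z)+A''.$$
The expectation is over $(A',A'')$, a sum of $g$ independent pairs: $g-1$ with law $\pi$ and one with law $\mu(y+y^*)/2$. For $g=0$, omit the factor 2, set $A'=A''=0$, and replace $Y_j-1$ by $Y_j$ in both places.

**Ingredient 3: a priori bounds.**

**Lemma 2.** *There is a constant $C_0$ such that, outside a negligible event:*

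*(a) no vertex has more than $\Lambda$ children;*

*(b) $d(v_s,v_t)\le C_0\Lambda\sqrt{t-s}$ for all $s<t$;*

*(c) in each step of scale $m\ge m_0$, at most $C_0\Lambda$ vertices of $\gamma$ are not regular.*

*Proof.* Conditioning on the size multiplies probabilities by at most $Cn^{3/2}$. We may therefore work with the unconditioned tree and its vertices of height at most $n$. Each generation has expected size 1, so (a) follows from Condition E.

A *chain* is a set of consecutive strict ancestors of a vertex $w$. For a chain of $h$ vertices, one side of the line to $w$, and an integer $1\le M\le2n$, let
$$X_M=\frac1M\sum\min(|T|,M),$$
summed over the subtrees that hang from the chain on that side. We use the many-to-one formula (Lyons, Pemantle and Peres, 1995). It evaluates an expected sum over the vertices $w$ of a given height by taking the left and right counts along the line to be independent pairs of law $\pi$, and the hanging subtrees to be independent unconditioned trees.

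The contribution $X$ of one chain vertex then satisfies
$$Ee^{-X}\le1-cM^{-1/2},\qquad Ee^{cX}\le1+CM^{-1/2}.$$
The first bound uses $P\{|T|\ge M\}\ge cM^{-1/2}$. The second uses $E\min(|T|,M)\le C\sqrt M$ and the exponential moments of $\pi$. Chernoff's bound and a union bound show that, outside a negligible event, all chains, sides and $M$ satisfy
$$chM^{-1/2}-\Lambda\le X_M\le ChM^{-1/2}+C\Lambda .\tag{4.4}$$

For (b), remove $v_s$, $v_t$ and their last common ancestor from the geodesic between them. Two chains remain. The subtrees on the inner side of each are toured between $s$ and $t$, so $X_{t-s}\le1$. The lower bound in (4.4) gives (b).

For (c), split $\gamma$ in the same way, and consider the chain of ancestors of $v_s$. The *left period* of a chain vertex is the time interval from its first visit until the walk leaves it toward $v_s$. A chain vertex that is not regular has a marked time in its left period, because there are no marked times in $(s,u)$.

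Suppose there are $D$ such vertices, and choose one marked time for each. Successive choices are at least $m/3$ apart. The chain itself accounts for at most $r\le C\Lambda\sqrt m\le m/6$ of these moves. Hence the left subtrees between two successive such vertices, both included, contain at least $m/12$ vertices. No subtree is counted more than twice, so with $M=\lceil m\rceil$ we get
$$(D-1)m/12\le2MX_M .$$
By (4.4) and (b), $D\le C\Lambda$. The other chain is treated symmetrically. ∎

**Ingredient 4: a quantile inequality.** The next lemma takes the place of Tusnády's inequality. It rests on a concavity property of log-concave laws that is familiar from isoperimetry (Bobkov, 1996).

**Lemma 3.** *Let $p$ be a log-concave density on $\mathbb R$. Let $w\ge0$ satisfy $\int_{\{p>0\}}|w-1|\le a$, where $a\|p\|_\infty\le1/96$. Then the quantile transform from the density proportional to $pw$ to the density $p$ moves almost every point by at most $24a$.*

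*Proof.* Let $F$ and $F_w$ be the two distribution functions, let $Z=\int pw$, and put $y=x+24a$. Note that $|Z-1|\le a\|p\|_\infty$. It suffices to show $F_w(x)\le F(y)$ and $F(x)\le F_w(y)$. By reflection we may assume $F(x)\le1/2$, and the case $F(x)=0$ is trivial.

We have $F(y)\le3/4$. The function $p\circ F^{-1}$ is nonnegative and concave on $(0,1)$, since its derivative is $(\log p)'\circ F^{-1}$. It follows that
$$p\le2p(x)\ \text{on }(-\infty,x],\qquad p\ge p(x)/4\ \text{on }[x,y],\qquad F(x)\|p\|_\infty\le p(x).$$
Consequently,
$$ZF_w(x)\le F(x)+2ap(x)\le(1-a\|p\|_\infty)\{F(x)+6ap(x)\}\le ZF(y),$$
$$ZF_w(y)\ge F(x)-2ap(x)+\tfrac{23}4ap(x)\ge ZF(x).\qquad∎$$

**Ingredient 5: the Brownian recursion.** Let $e_1$ be a unit vector in $\mathbb R^3$, and let $W\sim N(0,\frac m{4\alpha}I_3)$. For $R>0$, define $(x,y)\in[0,R]\times[0,\infty)$ by
$$x+y=|Re_1/2+W|,\qquad R-x+y=|Re_1/2-W| .\tag{4.5}$$
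In terms of the distances $\rho',\rho''$ to two points $R$ apart, the volume element of $\mathbb R^3$ is $(2\pi/R)\rho'\rho''\,d\rho'\,d\rho''$. Hence $(x,y)$ has density proportional to
$$\varphi_R(x,y)=(x+y)(R-x+y)\exp\Bigl\{-\frac\alpha m\bigl[(x+y)^2+(R-x+y)^2\bigr]\Bigr\}.\tag{4.6}$$

For a dyadic subinterval $I$ of $[0,2n]$ with halves $I',I''$, let $\tilde r_I$ be the $d_B$-distance between its endpoints.

**Lemma 4.** *The array $(\tilde r_I)$ has the law of the array defined by $\tilde r_{[0,2n]}=0$ and*
$$\tilde r_{I'}=|\tilde r_Ie_1/2+W_I|,\qquad \tilde r_{I''}=|\tilde r_Ie_1/2-W_I|,\tag{4.7}$$
*where the $W_I\sim N(0,\frac{|I|}{4\alpha}I_3)$ are independent.*

This is a form of Pitman's (1975) theorem; compare Biane, Bougerol and O'Connell (2005), and the recursive splitting of the continuum tree in Aldous (1994). We include a proof.

*Proof.* The process $B_n$ is an excursion with variance $1/\alpha$ per unit time. First replace it by Brownian motion with that variance. On an interval, let $D$ be the descent from the initial value to the minimum, and let $U$ be the ascent from the minimum to the final value. Then $\tilde r=D+U$.

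Let $|I|=m$. By the reflection principle, the pairs $(D',U')$ and $(D'',U'')$ of the two halves are independent, each with density proportional to $(D+U)e^{-\alpha(D+U)^2/m}$. Put
$$D=D'+(D''-U')^+,\quad U=U''+(U'-D'')^+,\quad x=D'+(U'-D'')^+,\quad y=\min(U',D'').$$
This is a piecewise linear, volume-preserving bijection onto $\{D,U,y\ge0,\ 0\le x\le D+U\}$. It satisfies $\tilde r_{I'}=x+y$ and $\tilde r_{I''}=\tilde r_I-x+y$. Thus, given $(D,U)$, the pair $(x,y)$ has the law (4.6) with $R=\tilde r_I$.

By independence of increments, the array given the pair $(D,U)$ of $[0,2n]$ follows (4.7), started from $D+U$. This law is continuous in $(D,U)$. It therefore applies to the Brownian bridge conditioned to stay above $-\varepsilon$, for which $D=U<\varepsilon$. As $\varepsilon\downarrow0$, that process converges weakly to the excursion (Durrett, Iglehart and Miller, 1977). The distances are continuous functions of the path, so the lemma follows. ∎

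## 5. Proof of Theorem 1

Since $G\le\rho'$, Lemma 2(b) shows that $\{G\ge g^*\}$ is negligible.

**(i) The conditioning.** Sort the regular vertices of $\gamma$ into classes $V_i$, according to the geodesic $\gamma_i$ that holds their second slot. This geodesic cannot change along a run of consecutive regular vertices. So under Lemma 2(c) there are at most $C\Lambda$ classes.

Call a class and its vertices *free* if $|V_i|\ge K$. Let $\mathcal E$ be generated by $\mathcal S$ and the counts of all slots that are not at free vertices. Discard the event that some $r_i$ exceeds $C_0\Lambda\sqrt{2m}$, that Lemma 2(c) fails for this step, or that a revealed count exceeds $\Lambda$. This event belongs to $\mathcal E$ and is negligible. From now on the outcome of $\mathcal E$ is fixed. Only $O^*(1)$ vertices of $\gamma$ are not free.

Identify the vertices of $\gamma$ with their positions $l\in\{0,\dots,r\}$. At a free vertex let $Y_l^*$ be the count of the second slot. For a free class write
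$$N_i=\bar N_i+\zeta_i,\qquad \zeta_i=\sum_{l\in V_i}(Y_l^*-\alpha).$$
Then $\bar N_i$ is fixed, and $\alpha|V_i|\le\bar N_i\le C\Lambda^2\sqrt m$.

Under a reference law $P_0$, let the free pairs $(Y_l,Y_l^*)$ be independent with law $\pi$, conditioned on $N_i\equiv k_i\pmod\Delta$ for each free class. Let the pairs making up $(A',A'')$ be independent of them. The classes are independent under $P_0$. Since $Y_l^*$ is uniform modulo $\Delta$, each congruence has probability $1/\Delta$, and any $|V_i|-1$ pairs of a class remain independent with law $\pi$.

Because $Y_l+Y_l^*\equiv-1\pmod\Delta$, these congruences determine $N$ modulo $\Delta$. As $N\equiv k$ holds in $T_n$, it holds $P_0$-almost surely.

For the free classes put
$$h_i=\frac{q(N_i,k_i)}{E_0\,q(N_i,k_i)},\qquad H=\prod_ih_i .$$
By (4.2), the conditional law of the free pairs given $\mathcal E$ has $P_0$-density proportional to $Hq(N,k)$. The last factor cancels the denominator in (4.3). Thus $P\{J=j,G=g\mid\mathcal E\}$ is a constant multiple of
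$$F(j,g)=2E_0\Bigl[H\sum_{z=0}^{Y_j-1}q(N',k')q(N'',k'')\Bigr],\tag{5.1}$$
with the stated changes when $g=0$.

**(ii) The influence of the other intervals.** Let $\mathcal A$ be the event that every centered sum of consecutive terms, in either coordinate, is at most $\Lambda^6$ times the square root of its number of terms in absolute value. The sums are taken within each free class and within the $g$ pairs of the new branch. Bernstein's inequality gives $P_0(\mathcal A^c)\le e^{-c\Lambda^6}$.

On $\mathcal A$, apply Lemma 1 with $\bar N=\bar N_i$ and $M=t_i-t_{i-1}$. Its prefactor $\lambda_i$ is at least $e^{-C\Lambda^4}$. Off $\mathcal A$ use $q\le1$. This gives
$$q(N_i,k_i)=\lambda_i(1+\beta_i\zeta_i+\varepsilon_i'),\qquad \beta_i=O^*(|V_i|^{-1}),\qquad \|\varepsilon_i'\|_2=O^*(|V_i|^{-1}),$$
with norms taken under $P_0$. The exponents here do not depend on $K$. Since $E_0\zeta_i=0$, we can choose $K$ so that $E_0q(N_i,k_i)$ is within a factor 2 of $\lambda_i$. Then
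$$h_i=1+\beta_i\zeta_i+\varepsilon_i,\qquad \|\varepsilon_i\|_2=O^*(|V_i|^{-1}),\qquad H\le e^{C\Lambda^5}.\tag{5.2}$$
The last bound shows that $\mathcal A^c$ contributes at most $e^{-c\Lambda^6}$ to each expectation below.

Define $\theta_j=E_0[HY_j]/\alpha$. If $j$ is not free, then $\theta_j=Y_j/\alpha\le\Lambda/\alpha$. If $j$ lies in the free class $V_i$, then (5.2) and pairwise independence give
$$\alpha\theta_j=E_0[h_iY_j]=\alpha+\beta_i\operatorname{Cov}(Y_j,Y_j^*)+O^*(|V_i|^{-1})=\alpha+O^*(|V_i|^{-1}).$$
Summing over the classes proves the first part of (3.2). For $K$ large, $\theta_j\ge1/2$ at every free vertex. If there is no free vertex, then $\sum_j\theta_j=N/\alpha\ge1/\alpha$, because $k\ge1$. This proves the second part.

We also need the bounds
$$E_0\Bigl[HY_j\sum_{l<j}(Y_l-\alpha)\Bigr]=O^*(1),\qquad E_0\Bigl[HY_j\sum_{l>j}(Y_l-\alpha)\Bigr]=O^*(1).\tag{5.3}$$
The vertices that are not free contribute $O^*(1)$. Let $S_i$ be the part of either sum that comes from a free class $V_i$. Its contribution is $E_0[h_iY_jS_i]$ if $j\in V_i$, and $\alpha\theta_jE_0[h_iS_i]$ otherwise.

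Substitute (5.2). The term 1 contributes zero by pairwise independence. We have $\|S_i\|_4+\|\zeta_i\|_2\le C|V_i|^{1/2}$. Hölder's inequality therefore bounds the other two terms by
$$O^*(1)\,\bigl(|\beta_i|\,\|\zeta_i\|_2+\|\varepsilon_i\|_2\bigr)\|S_i\|_4=O^*(1).$$
Summing over the classes gives (5.3).

**(iii) The new branch.** Suppose $2\le g<g^*$. Set aside one of the $\pi$-pairs of the new branch, and let $(\hat A',\hat A'')$ be the centered sum of the remaining pairs. Put
$$\zeta'=\sum_{l<j}(Y_l-\alpha)+\hat A',\qquad \zeta''=\sum_{l>j}(Y_l-\alpha)+\hat A''.$$
On $\mathcal A$, uniformly in $z$,
$$Y_j=O^*(1),\qquad N'=\alpha\rho'+\zeta'+O^*(1),\qquad \zeta'=O^*\bigl((1+\rho')^{1/2}\bigr),$$
and the same holds for $N''$ and $\zeta''$.

Modulo $\Delta$ we have $N'+N''\equiv N-g\equiv k-g=k'+k''$. So $N'\equiv k'$ and $N''\equiv k''$ are the same event; let $\chi$ be its indicator. Apply Lemma 1 twice, with $M=m/2$ and $\bar N=\alpha\rho'$, $\alpha\rho''$. Since $\rho',\rho''\ge g$, on $\mathcal A$ we obtain
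$$q(N',k')q(N'',k'')=c_0^2(m/2)^{-3}f(j,g)\,\chi\Bigl\{1+\beta'\zeta'+\beta''\zeta''+O^*\Bigl(\frac1{1+g}\Bigr)\Bigr\},$$
where $\beta',\beta''=O^*(1/(1+g))$ are not random. The cross term $\beta'\beta''\zeta'\zeta''$ is $O^*\bigl(\{(1+\rho')(1+\rho'')\}^{-1/2}\bigr)$ and has been absorbed in the error.

Given all variables except the pair set aside, $\chi$ has mean $1/\Delta$. Sum over $z$, multiply by $H$ and take expectations. By (5.3) and the independence of $\hat A',\hat A''$, both $E_0[HY_j\zeta']$ and $E_0[HY_j\zeta'']$ are $O^*(1)$. Hence
$$F(j,g)=\frac{2\alpha c_0^2}{\Delta}(m/2)^{-3}f(j,g)\Bigl\{\theta_j+O^*\Bigl(\frac1{1+g}\Bigr)\Bigr\}.$$
The contribution of $\mathcal A^c$ is absorbed because $f(j,g)\ge e^{-C\Lambda^2}$.

For $g\le1$, Lemma 1 gives $F(j,g)=O^*(m^{-3}f(j,g))$ directly. As $\theta_j=O^*(1)$, that is all the last display asserts in this case. This proves (3.1). ∎

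## 6. Normal approximation for a single step

**Theorem 3.** *In a step of scale $m\ge m_0$, the triple $(\mathcal S,\rho',\rho'')$ can be coupled with a vector $W\sim N(0,\frac m{4\alpha}I_3)$, independent of $\mathcal S$, so that outside a negligible event*
$$\rho'=|re_1/2+W|+O^*(1),\qquad \rho''=|re_1/2-W|+O^*(1).$$

*Proof.* We construct $W$ with the required law conditionally on $\mathcal E$. On the exceptional event of Theorem 1, take it independent of everything. Otherwise fix the outcome of $\mathcal E$, and condition for now on $G<g^*$.

**(i) Removing the lattice.** Choose $b$ so that $b\ge2\sum_j|\theta_j-1|$ in (3.2). Put $p=\max(1,\lfloor(r+1)/b\rfloor)$ and $R=pb$, so that $|R-r|\le b$. Divide $\{0,\dots,r\}$ into $p$ consecutive blocks, of which the first $p-1$ have size $b$. The last has fewer than $2b$ elements.

For $x\in[(i-1)b,ib)$, let $\bar\theta(x)$ be $b^{-1}$ times the sum of the $\theta_j$ over block $i$. If $r+1\ge b$, then $\bar\theta\ge1/2$. If not, the second part of (3.2) applies. In both cases
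$$\bar\theta\ge c/b,\qquad \int_0^R|\bar\theta-1|\le2b .\tag{6.1}$$

Let $\varphi$ be the restriction of $\varphi_R$ to $[0,R]\times[0,g^*]$. To a lattice point $(j,g)$ with $j$ in block $i$ and $g\in\{2a,2a+1\}$, assign the cell $[(i-1)b,ib)\times[2a,2a+2)$. For each $j$ and $a$, exactly one such $g$ has the admissible parity.

On this cell, $x+y$ and $R-x+y$ are within $O(b)$ of $j+g$ and $r-j+g$. For $a\ge1$ it follows that
$$f(j,g)=\alpha^2\varphi(x,y)\{1+O^*(1/(1+a))\}.$$
For $a=0$ we have $f(j,g)=O^*(\varphi(x,y))$ on the half of the cell where $y\ge1$. So in both cases the display holds with $\varphi$ replaced by its average over the cell.

Draw $(X,Y)$ from the density proportional to $\varphi$ on the cell assigned to $(J,G)$. It lies within $O(b)$ of $(J,G)$. Summing (3.1) over each block shows that its density is proportional to
$$\varphi(x,y)\,w(x,y),\qquad w(x,y)=\bar\theta(x)+O^*\Bigl(\frac1{1+y}\Bigr).\tag{6.2}$$

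**(ii) Two bounds on $\varphi$.** The function $\varphi$ is log-concave. By Prékopa's (1973) theorem, so is $\varphi_1(x)=\int\varphi(x,y)\,dy$. We claim that
$$\max_y\varphi(x,y)\le\frac{C\Lambda}{\sqrt m}\,\varphi_1(x),\qquad \max_x\varphi_1(x)\le\frac{C}{\min(R,\sqrt m)}\int\varphi_1 .\tag{6.3}$$
For the first bound, $\partial_y\log\varphi\le2/y-4\alpha y/m$, so the maximum occurs at some $y_0\le C\sqrt m$. On $[y_0,y_0+\sqrt m/\Lambda]$ the polynomial factor increases and the exponent changes by $O(1)$, because $R\le C\Lambda\sqrt m$.

For the second, write $S=R/2+y$ and $D=x-R/2$. Then $\varphi=(S^2-D^2)e^{-2\alpha(S^2+D^2)/m}$. This is largest at $D=0$, and it stays within a constant factor of that value for $|D|\le\min(R/4,\sqrt m)$.

**(iii) The quantile transforms.** We transform one coordinate at a time, as in Rosenblatt (1952). By (6.2) and the first bound in (6.3), the density of $X$ is proportional to $\varphi_1w_1$, where $w_1=\bar\theta+O^*(m^{-1/2})$. By (6.1), $\int_0^R|w_1-1|=O^*(1)$.

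Let $\tilde X$ be the quantile transform of $X$ to the density proportional to $\varphi_1$. If the smallness hypothesis of Lemma 3 holds, then $\tilde X-X=O^*(1)$. If it fails, the second bound in (6.3) forces $R=O^*(1)$, and the same conclusion is trivial.

Next, given $X$, let $\tilde Y$ be the quantile transform of $Y$ to the density proportional to $\varphi(\tilde X,\cdot)$. Then $(\tilde X,\tilde Y)$ has density proportional to $\varphi$. The conditional density of $Y$ is proportional to $\varphi(\tilde X,y)w_2(y)$, where
$$w_2(y)=\frac{\varphi(X,y)}{\varphi(\tilde X,y)}\,\frac{w(X,y)}{\bar\theta(X)}=1+O^*\Bigl(\frac1{\tau+y}+\frac1{1+y}\Bigr),\qquad \tau=\min(\tilde X,R-\tilde X).$$
Here we used (6.1), the bound $X-\tilde X=O^*(1)$, and the fact that one of $\tilde X$, $R-\tilde X$ is at least $1/2$.

By (6.3), the event $\{\tau<e^{-\Lambda}\}$ is negligible. Outside it, $\int_0^{g^*}|w_2-1|=O^*(1)$. The target density is at most $C\Lambda/\sqrt m$, so Lemma 3 applies for $m\ge m_0$ and gives $\tilde Y-Y=O^*(1)$.

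**(iv) The normal vector.** On $\{G\ge g^*\}$, draw $(\tilde X,\tilde Y)$ independently from the density proportional to $\varphi$. In (4.5) we have $y\le|W|$, so the law (4.6) gives negligible mass to $\{y>g^*\}$. After changing $(\tilde X,\tilde Y)$ on a negligible event, we may therefore assume it has the law (4.6).

Now draw $W$ from its conditional law given that (4.5) holds with $(x,y)=(\tilde X,\tilde Y)$. Then $W$ is normal given $\mathcal E$, and hence independent of $\mathcal S$. Since $(\tilde X,\tilde Y)=(J,G)+O^*(1)$ and $|R-r|\le b$, the theorem follows. ∎

## 7. The Hungarian construction

*Proof of Theorem 2.* Carry out, in order, all steps of scale $m\ge m_0$. There are at most $2n$ of them. Index each by its dyadic interval $I=[im,(i+1)m]$, and let $r_I$ be the tree distance between the vertices visited at the rounded endpoints.

**(i) Independent normal vectors.** At each step, draw $W_I$ with fresh randomness from the conditional law of $W$ given $(\mathcal S,\rho',\rho'')$ supplied by Theorem 3. This kernel uses only the skeleton after the step; the auxiliary field $\mathcal E$ has been averaged out.

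All earlier skeletons are functions of the current one. So the earlier vectors are conditionally independent of $T_n$ given $\mathcal S$. Given $\mathcal S$ and these vectors, the triple $(\rho',\rho'',W_I)$ therefore has the law prescribed by Theorem 3. In particular, the $W_I$ are independent normal vectors.

Define $\tilde r_I$ from them by (4.7). By Lemma 4, we can enlarge the space to carry an excursion $B_n$ with exactly these distances.

**(ii) Distances.** Outside a negligible event, all the errors in Theorem 3 are at most some $\delta=O^*(1)$. The maps $r\mapsto|re_1/2\pm W|$ are Lipschitz with constant $1/2$. Hence
$$\max\bigl(|r_{I'}-\tilde r_{I'}|,\ |r_{I''}-\tilde r_{I''}|\bigr)\le\tfrac12|r_I-\tilde r_I|+\delta .$$
Both arrays start from zero, so $|r_I-\tilde r_I|\le2\delta$ throughout.

**(iii) Heights.** For a continuous function $\psi$, put $d_\psi(s,t)=\psi(s)+\psi(t)-2\min_{[s,t]}\psi$. If $s<t<u$, the minimum over $[s,u]$ is attained in one of the two parts, and so
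$$\psi(t)=\max\{\psi(s)+d_\psi(t,u),\ \psi(u)+d_\psi(s,t)\}-d_\psi(s,u).\tag{7.1}$$
For $\psi=C_n$ and integer times, $d_\psi$ is the tree distance.

Apply (7.1) to $C_n$ at the rounded dyadic times and to $B_n$ at the exact ones. The right side is Lipschitz with constant 1 in $(\psi(s),\psi(u))$ for the maximum norm. By (ii), the largest difference in heights therefore grows by at most $4\delta$ per level. It starts at zero, so at the last level
$$\max_i|C_n(\lfloor im\rfloor)-B_n(im)|\le4\delta\log_2(2n).$$

**(iv) The remaining times.** The last mesh is smaller than $m_0$. The contour is Lipschitz with constant 1, so it moves by at most $m_0+1$ between neighbouring marked times.

The excursion has the law of the norm of a three-dimensional Brownian bridge (Revuz and Yor, 1999, Chapter XII). Outside a negligible event, its oscillation over every interval of length $m_0$ is thus at most $C\Lambda\sqrt{m_0}$.

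Together these bounds give $\sup|C_n-B_n|=O^*(1)$ outside a negligible event. For large $n$, the constants depending on $\mu$ are absorbed by one more factor of $\log n$ and by decreasing $c$. ∎

## Appendix

**Result.** *For any sequence of couplings of $T_n$ and $\mathbf e$,*
$$P\Bigl\{\sup|C_n-B_n|\ge\frac{\log n}{3\sigma^2}\Bigr\}\to1 .$$

*Proof.* On $[1/4,3/4]$, the law of the increments of $\mathbf e$ is absolutely continuous with respect to that of Brownian motion. By Lévy's modulus of continuity (Csörgő and Révész, 1981, Theorem 1.1.1), its largest increment there over a lag $h$ is almost surely $(1+o(1))\sqrt{2h\log(1/h)}$ as $h\to0$.

Take $h=k/(2n)$ with $k=\sigma^{-2}\log n$. With probability tending to one, $B_n$ then has an increment of size $(2+o(1))\sigma^{-2}\log n$ over some time interval of length $k$. The contour changes by at most $k$ over that interval. At one of the two endpoints, the processes therefore differ by at least $(1/2-o(1))\sigma^{-2}\log n$. ∎
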